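\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\x}{\underline x}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{The Optimal Exponent for the Index of Reducibility in Generalized Cohen-Macaulay Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a generalized Cohen-Macaulay module of dimension $d$ over a Noetherian local ring $(R,\m)$, and let $n\ge1$ satisfy $\m^nH^i_\m(M)=0$ for all $i<d$. Cuong and Truong proved that all parameter ideals in a high power of $\m$ have the same index of reducibility on $M$, and Cuong and Quy showed that $\m^{2n}$ is such a power. We prove that $\m^{n+1}$ suffices. More precisely, we determine the best possible exponent in the Cuong-Truong formula for every prescribed sequence of Loewy lengths of the modules $H^i_\m(M)$, $i<d$. When $M=R$, and $d\ge2$ or $e(R)>1$, we also obtain $I^2=\q I$ for $I=\q:_R\m$ and every parameter ideal $\q\subseteq\m^{n+1}$. Here too the exponent is optimal, for all $n$ and $d$.
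\vspace{.2cm}\\
{\it Key words:} index of reducibility, socle, generalized Cohen-Macaulay module, standard parameter ideal, Koszul cohomology.\\
{\it AMS Classification:} Primary 13D45, Secondary 13H10.
\end{abstract}

\section{Introduction}
Let $(R,\m)$ be a commutative Noetherian local ring and $M$ a finitely generated $R$-module of dimension $d\ge1$. For an $R$-module $L$ we write $\Soc(L)=0:_L\m$ and $s(L)=\dim_{R/\m}\Soc(L)$. The index of reducibility of a parameter ideal $\q$ of $M$ is $N(\q;M)=s(M/\q M)$. It counts the components in any irredundant decomposition of $\q M$ into irreducible submodules. The module $M$ is generalized Cohen-Macaulay when $H^i_\m(M)$ has finite length for every $i<d$. We put
$$S(M)=\sum_{i=0}^d\binom di s(H^i_\m(M)).$$

By a theorem of D. G. Northcott \cite{N}, the index of reducibility does not depend on $\q$ in the Cohen-Macaulay case. S. Goto and N. Suzuki \cite{GSu} showed that it is bounded in the generalized Cohen-Macaulay case. For Buchsbaum rings, S. Goto and H. Sakurai \cite{GSa} proved that it is constant inside a high power of $\m$, and M. Rogers \cite{R} asked whether this extends to generalized Cohen-Macaulay rings. After partial answers in \cite{R,LR}, N. T. Cuong and H. L. Truong \cite[Theorem 1.1]{CT} proved that a generalized Cohen-Macaulay module satisfies
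\begin{equation}\label{ct}
N(\q;M)=S(M)
\end{equation}
for all parameter ideals $\q$ in some power of $\m$.

The power was made explicit by N. T. Cuong and P. H. Quy \cite{CQ}. Suppose that $n\ge1$ and $\m^nH^i_\m(M)=0$ for all $i<d$. They showed that for a parameter element $x\in\m^{2n}$ the sequences
\begin{equation}\label{split}
0\to H^i_\m(M)\to H^i_\m(M/xM)\to H^{i+1}_\m(M)\to0\qquad(i<d-1)
\end{equation}
are split exact. From this they deduced \eqref{ct} for $\q\subseteq\m^{2n}$, together with a formula for the length of $(\q M:_M\m^k)/\q M$ when $k\le n$ \cite[Corollary 4.3]{CQ}. To our knowledge $2n$ is the best general exponent in the literature, and it is the one used in the recent paper \cite{HQ}. It cannot be lowered in the splitting theorem (Example \ref{exsplit}). This leaves the following question: {\it What is the smallest exponent for which \eqref{ct} is guaranteed?}

To state the answer, let $\lambda_i(M)$ be the Loewy length of $H^i_\m(M)$ for $i<d$, that is, the least integer $l\ge0$ with $\m^lH^i_\m(M)=0$. For a sequence $\lambda=(\lambda_0,\ldots,\lambda_{d-1})$ of non-negative integers, set
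$$\nu(\lambda)=\max\{2,\ \lambda_0+\varepsilon_0,\ \ldots,\ \lambda_{d-1}+\varepsilon_{d-1}\},$$
where $\varepsilon_i=1$ if $i=d-1$ or $\lambda_{i+1}>0$, and $\varepsilon_i=0$ otherwise. We write $\nu(M)$ for $\nu(\lambda_0(M),\ldots,\lambda_{d-1}(M))$. In this case $\varepsilon_i=1$ exactly when $H^{i+1}_\m(M)\ne0$. With $n$ as above, we always have
$$\nu(M)\le n+1.$$
Our first main result improves both the exponent and the range of $k$ in \cite[Corollary 4.3]{CQ}.

\begin{theorem}\label{A}
Let $M$ be a generalized Cohen-Macaulay $R$-module of dimension $d\ge1$, and let $r\ge\nu(M)$. Then every parameter ideal $\q\subseteq\m^r$ of $M$ is standard, and
$$\ell\Big(\frac{\q M:_M\m^k}{\q M}\Big)=\sum_{i=0}^d\binom di\ell(0:_{H^i_\m(M)}\m^k)\qquad\text{for all }1\le k\le r.$$
In particular, if $n\ge1$ and $\m^nH^i_\m(M)=0$ for all $i<d$, then $N(\q;M)=S(M)$ for every parameter ideal $\q\subseteq\m^{n+1}$ of $M$.
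\end{theorem}

The formula fails for $k=r+1$ already when $M=R$ is a discrete valuation ring and $\q=\m^r$. As for the exponent, a particular module may admit one smaller than $\nu(M)$. Our second result says that, outside the Cohen-Macaulay case, no sequence of Loewy lengths guarantees a smaller one.

\begin{theorem}\label{B}
Let $d\ge1$ and let $\lambda=(\lambda_0,\ldots,\lambda_{d-1})$ be any non-zero sequence of non-negative integers. Then there are a complete generalized Cohen-Macaulay local ring $(R,\m)$ of dimension $d$, with $\lambda_i(R)=\lambda_i$ for all $i<d$, and a parameter ideal $\q\subseteq\m^{\nu(\lambda)-1}$ such that $N(\q;R)\ne S(R)$.
\end{theorem}

Cuong and Truong applied \eqref{ct} to a question of Goto and Sakurai on the ideal $I=\q:_R\m$. They proved that $I^2=\q I$ for all $\q$ in a high power of $\m$, provided that $d\ge2$ or the multiplicity $e(R)$ exceeds $1$ \cite[Theorem 1.2]{CT}. Our third result gives an explicit power.

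\begin{theorem}\label{C}
Let $R$ be a generalized Cohen-Macaulay local ring of dimension $d\ge1$, with $d\ge2$ or $e(R)>1$. Then $I^2=\q I$ for every parameter ideal $\q\subseteq\m^{\nu(R)}$, where $I=\q:_R\m$. In particular, this holds for $\q\subseteq\m^{n+1}$ if $n\ge1$ and $\m^nH^i_\m(R)=0$ for all $i<d$.
\end{theorem}

Example \ref{exI} shows that $n+1$ cannot be replaced by $n$ in the last assertion, for any $n$ and $d$.

The proof of Theorem \ref{A} does not split the sequences \eqref{split}. It lifts classes from local cohomology to Koszul cohomology one at a time, preserving the power of $\m$ that kills them. The use of such liftings goes back to \cite{GSu} and \cite[Lemma 3.12]{GSa}. The new ingredient, given in Section 2, is a graded complex over a polynomial ring in which all obstructions to lifting vanish for degree reasons. In Section 3 we deduce the key length formula (Theorem \ref{key}), which does not require $M$ to be generalized Cohen-Macaulay. Section 4 contains the proofs of the three theorems, and Section 5 contains examples.

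\section{Some lemmata on graded complexes}

In this section $R$ may be any commutative ring, and $\fa=(a_1,\ldots,a_v)$ is an ideal of $R$. Let $A=R[T_1,\ldots,T_v]$ be graded by $A_0=R$ and $\deg T_i=1$, and put $A_+=(T_1,\ldots,T_v)$. Every $R$-module is regarded as an $A$-module through $T_i\mapsto a_i$.

For a graded $A$-module $L$ we write $L_{\ge h}=\bigoplus_{j\ge h}L_j$. We say that $L$ is {\it $g$-regular} if its Koszul homology satisfies
$$H_p(T_1,\ldots,T_v;L)_j=0\qquad\text{for all }p\ge0\text{ and }j>g+p.$$
A free module with a basis in degree $g$ is $g$-regular. The first lemma is familiar from the theory of Castelnuovo-Mumford regularity over a field (see \cite{EG}). We include the proof because our base ring is arbitrary.

\begin{lem}\label{reg}
Let $L$ be a $g$-regular graded $A$-module.
\begin{enumerate}
\item[\rm(i)] $L_j=A_1L_{j-1}$ for $j>g$. Hence $L_{\ge g+n}\subseteq A_+^nL$ for all $n\ge0$.
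\item[\rm(ii)] $L_{\ge h}$ is $h$-regular for every $h\ge g$.
\item[\rm(iii)] The kernel of a graded surjection from $L$ onto a $g$-regular module is $(g+1)$-regular.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (i) is the condition on $H_0$. If $j>h+p$, the degree $j$ parts of the Koszul complexes of $L$ and $L_{\ge h}$ coincide in homological degrees at most $p+1$, and this gives (ii). For (iii), an exact sequence $0\to L'\to L\to L''\to0$ yields the exact sequence
$$H_{p+1}(T;L'')_j\to H_p(T;L')_j\to H_p(T;L)_j,$$
whose outer terms vanish for $j>g+1+p$.
\end{proof}

From now on $(C,\delta)$ denotes a cochain complex of $R$-modules.

\begin{lem}\label{ext}
Let $k\ge1$, and let $c\in C^0$ be a cocycle whose class is killed by $\fa^k$. Let $n_1,n_2,\ldots$ be non-negative integers with $\fa^{n_p}H^{-p}(C)=0$, and define
$$g_1=k,\qquad g_{p+1}=g_p+n_p+1\quad(p\ge1).$$
Let $\cdots\to F_1\to F_0=A$ be a complex of graded free $A$-modules, with differential $\partial$ preserving degrees. Assume that $F_p$ has a homogeneous basis in degrees at least $g_p$ for every $p\ge1$. Then there are $A$-linear maps $\varphi_p:F_p\to C^{-p}$ with $\varphi_0(1)=c$ and $\delta\varphi_p=\varphi_{p-1}\partial$ for all $p\ge1$.
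\end{lem}
\begin{proof}
We first construct a complex $G$ of graded free $A$-modules and $A$-linear maps $\psi_p:G_p\to C^{-p}$ commuting with the differentials. Start with $G_0=A$ and $\psi_0(1)=c$. Once $G_p$ is defined, write $Z_p$ for its module of cycles, with $Z_0=A$, and set
$$B_p=(Z_p)_{\ge g_{p+1}}.$$
The construction will maintain two properties: $B_p$ is $g_{p+1}$-regular, and $\psi_p(B_p)$ consists of coboundaries. Both hold for $p=0$, since $B_0=A_{\ge k}$ and $\psi_0(B_0)=\fa^kc$.

Let $p\ge1$ and assume that they hold for $p-1$. By Lemma \ref{reg}(i), $B_{p-1}$ is generated in degree $g_p$. Choose a free module $G_p$ with a basis in degree $g_p$ and a graded surjection $\partial:G_p\to B_{p-1}$. As $\psi_{p-1}(B_{p-1})$ consists of coboundaries, we can define $\psi_p$ on this basis so that $\delta\psi_p=\psi_{p-1}\partial$. By Lemma \ref{reg}(iii), $Z_p$ is $(g_p+1)$-regular. Parts (ii) and (i) of that lemma now show that $B_p$ is $g_{p+1}$-regular and that $B_p\subseteq A_+^{n_p}Z_p$. The elements of $\psi_p(Z_p)$ are cocycles and $\fa^{n_p}H^{-p}(C)=0$, so $\psi_p(B_p)$ consists of coboundaries. This completes the construction.

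By construction, every homogeneous cycle of $G_{p-1}$ of degree at least $g_p$ is a boundary. We use this to extend $\theta_0=\mathrm{id}_A$ to a graded chain map $\theta:F\to G$. Suppose that $\theta_0,\ldots,\theta_{p-1}$ are defined, and let $b$ be a homogeneous basis element of $F_p$. Then $\theta_{p-1}(\partial b)$ is a cycle of degree at least $g_p$, and we take for $\theta_p(b)$ a preimage of the same degree. The maps $\varphi_p=\psi_p\theta_p$ have the required properties.
\end{proof}

For a sequence $\x=x_1,\ldots,x_j$ in $R$, let $K(\x)$ be its Koszul complex and put
$$H^i(\x;C)=H^i(\Hom_R(K(\x),C)).$$
Restriction to $K_0(\x)=R$ gives a canonical map $H^i(\x;C)\to H^i(C)$.

\begin{lem}\label{lift}
Let $x_1,\ldots,x_j\in\fa^r$ and $i\in\mathbb Z$. Suppose that there are non-negative integers $n_1,n_2,\ldots$ such that, for all $p\ge1$,
$$\fa^{n_p}H^{i-p}(C)=0\qquad\text{and}\qquad(n_1+1)+\cdots+(n_p+1)\le pr.$$
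Then the canonical map $0:_{H^i(\x;C)}\fa^k\to0:_{H^i(C)}\fa^k$ is surjective for $1\le k\le r$.
\end{lem}
\begin{proof}
After shifting $C$ we may assume that $i=0$. Let $c\in C^0$ be a cocycle whose class is killed by $\fa^k$. Choose $X_1,\ldots,X_j\in A_r$ mapping to $x_1,\ldots,x_j$, and let $K$ be their Koszul complex over $A$, graded so that $K_p$ has a basis in degree $pr$. Let $L$ be the complex $L_1\to L_0=A$ in which $L_1$ has one basis element $b_\mu$ of degree $k$ for each monomial $\mu$ of degree $k$, and $\partial b_\mu=\mu$.

Put $F=L\otimes_AK$. Then $F_0=A$, and for $p\ge1$ the module $F_p=K_p\oplus(L_1\otimes K_{p-1})$ has a basis in degrees $pr$ and $k+(p-1)r$. In the notation of Lemma \ref{ext},
$$g_p=k+(n_1+1)+\cdots+(n_{p-1}+1)\le k+(p-1)r\le pr.$$
So there is a chain map $\varphi:F\to C$ with $\varphi(1)=c$. Its restriction $\zeta$ to $K$ is a cocycle of $\Hom_A(K,C)=\Hom_R(K(\x),C)$ lying over $c$.

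For a monomial $\mu$ of degree $k$, define $h_\mu(w)=\varphi(b_\mu\otimes w)$ for $w\in K$. From $\partial(b_\mu\otimes w)=\mu w-b_\mu\otimes\partial w$ we get
$$\mu\zeta=\delta h_\mu+h_\mu\partial.$$
Hence $\fa^k$ kills the class of $\zeta$.
\end{proof}

\section{Iterated socles of local cohomology modules}

We return to a Noetherian local ring $(R,\m)$ and a finitely generated $R$-module $M$. Let $C(M)=C(R)\otimes_RM$ be the \v Cech complex of $M$ on a fixed set of generators of $\m$, so that $H^i(C(M))=H^i_\m(M)$.

For a sequence $\x=x_1,\ldots,x_j$ in $\m$, put $\q_p=(x_1,\ldots,x_p)$ and $\q_0=0$. The sequence is {\it filter regular} on $M$ if $(\q_{p-1}M:_Mx_p)/\q_{p-1}M$ has finite length for $1\le p\le j$. Its Koszul homology on $M$ then has finite length in positive degrees. Every system of parameters of a generalized Cohen-Macaulay module is filter regular \cite{CST}. We need the following standard identification.

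\begin{lem}\label{ident}
If $\x=x_1,\ldots,x_j$ is filter regular on $M$, then
$$H^{i+j}(\x;C(M))\cong H^i_\m(M/\q_jM)\qquad\text{for all }i\ge0.$$
\end{lem}
\begin{proof}
The complex $Y=\Hom_R(K(\x),M)$ maps onto $M/\q_jM$, placed in degree $j$. The cohomology of the kernel $Y'$ has finite length and vanishes in degrees at least $j$. Since this cohomology is $\m$-torsion, $C(R)\otimes Y'\to Y'$ is a quasi-isomorphism. The assertion follows from the long exact cohomology sequence and the isomorphism $C(R)\otimes Y\cong\Hom_R(K(\x),C(M))$.
\end{proof}

The next theorem takes the place of \cite[Theorem 3.3]{CT} and of the splitting theorem of \cite{CQ}.

\begin{theorem}\label{key}
Let $M$ be a finitely generated $R$-module, and let $f\ge1$ and $r\ge2$ be integers. Assume that for every $i<f$
$$\m^rH^i_\m(M)=0,\qquad\text{and}\qquad\m^{r-1}H^i_\m(M)=0\ \text{ if }H^{i+1}_\m(M)\ne0.$$
Let $x_1,\ldots,x_j\in\m^r$ be filter regular on $M$. Then
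$$\ell(0:_{H^i_\m(M/\q_jM)}\m^k)=\sum_{p=0}^j\binom jp\ell(0:_{H^{i+p}_\m(M)}\m^k)$$
whenever $i\ge0$, $i+j\le f$ and $1\le k\le r$. Moreover, $\m^rH^i_\m(M/\q_jM)=0$ if $i+j<f$.
\end{theorem}
\begin{proof}
Write $C=C(M)$, $K=K(\x)$ and $D=\Hom_R(K,C)$. The proof has three steps.

\medskip\noindent
{\it First step: the map $0:_{H^l(D)}\m^k\to0:_{H^l(C)}\m^k$ is surjective for $l\le f$ and $1\le k\le r$.}
We may assume that $H^l(C)\ne0$. For $p\ge1$ let $n_p$ be the Loewy length of $H^{l-p}(C)$. By Lemma \ref{lift}, it is enough to show that all partial sums of the numbers $n_p+1-r$ are at most $0$. Each of these numbers is at most $1$. If $n_p+1-r=1$, then $H^{l-p+1}(C)=0$ by hypothesis. This forces $p\ge2$ and $n_{p-1}=0$, so the preceding number is $1-r\le-1$. Thus every positive term is compensated by the term just before it.

\medskip\noindent
{\it Second step: a filtration of $D$.}
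Let $D_p\subseteq D$ be the subcomplex of maps vanishing on $K_0,\ldots,K_{p-1}$. Then $D_0=D$, $D_{j+1}=0$, and $D_p/D_{p+1}$ is a direct sum of copies of $C$ shifted by $p$. The copies are indexed by the standard basis elements $e_\sigma$ of $K_p$, where $\sigma\subseteq\{1,\ldots,j\}$ and $|\sigma|=p$. So we have maps
$$\pi^l_p:H^l(D_p)\to H^l(D_p/D_{p+1})=H^{l-p}(C)^{\oplus\binom jp}.$$
We claim that, for $l\le f$ and $1\le k\le r$, the map $\pi^l_p$ induces a surjection between the submodules killed by $\m^k$.

Let $\iota_a$ be the contraction of the exterior algebra $K$ with the $a$-th dual basis vector. These operators anticommute, and the differential of $K$ is $\partial=\sum_ax_a\iota_a$. For $|\sigma|=p$, let $\iota_\sigma$ be the product of the $\iota_a$ with $a\in\sigma$, in increasing order. Then $\iota_\sigma\partial=(-1)^p\partial\iota_\sigma$, so $\varphi\mapsto\varphi\iota_\sigma$ induces an $R$-linear map $H^{l-p}(D)\to H^l(D_p)$. We have $\iota_\sigma(e_\sigma)=\pm1$, and $\iota_\sigma(e_\tau)=0$ for the other subsets $\tau$ of size $p$. Hence the composite of this map with $\pi_p^l$ is, up to sign, the canonical map $H^{l-p}(D)\to H^{l-p}(C)$ into the summand indexed by $\sigma$. The claim now follows from the first step.

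\medskip\noindent
{\it Third step: counting lengths.}
For $l<f$ the target of $\pi^l_p$ is killed by $\m^r$, so the claim with $k=r$ shows that $\pi^l_p$ is surjective. The long exact cohomology sequence therefore gives, for every $l\le f$, an exact sequence
$$0\to H^l(D_{p+1})\to H^l(D_p)\xrightarrow{\ \pi^l_p\ }H^{l-p}(C)^{\oplus\binom jp}.$$
By the claim, the functor $\Hom_R(R/\m^k,-)$ turns it into a short exact sequence. Summing over $p$, we obtain
$$\ell(0:_{H^l(D)}\m^k)=\sum_{p=0}^j\binom jp\ell(0:_{H^{l-p}(C)}\m^k).$$
For $l=i+j$ this is the required formula, by Lemma \ref{ident}.

If $l<f$, the surjectivity of the maps $\pi^l_p$ also gives $\ell(H^l(D))=\sum_p\binom jp\ell(H^{l-p}(C))$. This finite number equals $\ell(0:_{H^l(D)}\m^r)$ by the formula just proved. Hence $\m^rH^l(D)=0$.
\end{proof}

\section{Proofs of the main theorems}

A parameter ideal $\q=(x_1,\ldots,x_d)$ of $M$ is {\it standard} if $\q H^i_\m(M/\q_jM)=0$ whenever $i+j<d$ (see \cite{T}).

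\begin{proof}[Proof of Theorem \ref{A}]
The inequality $r\ge\nu(M)$ is precisely the hypothesis of Theorem \ref{key} for $f=d$. The last assertion of that theorem shows that $\q$ is standard. Its formula for $i=0$ and $j=d$ is the one to be proved.
\end{proof}

Let $M$ be generalized Cohen-Macaulay, and let $x$ be a parameter element which kills $H^i_\m(M)$ for all $i<d$. The long exact sequence of the Koszul complex of $x$, combined with Lemma \ref{ident}, gives exact sequences
\begin{equation}\label{seq}
0\to H^i_\m(M)\to H^i_\m(M/xM)\to H^{i+1}_\m(M)\qquad(0\le i<d).
\end{equation}
Consequently
\begin{equation}\label{ineq}
s(H^i_\m(M/xM))\le s(H^i_\m(M))+s(H^{i+1}_\m(M))\qquad(0\le i<d).
\end{equation}
It follows that $S(M/xM)\le S(M)$, and that this inequality is strict as soon as one of the inequalities \eqref{ineq} is strict. Here $S(L)=s(L)$ if $\dim L=0$. By iteration, $N(\q;M)\le S(M)$ for every standard parameter ideal $\q$, as in \cite[Corollary 4.1]{CT}.

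\begin{proof}[Proof of Theorem \ref{B}]
Put $\nu=\nu(\lambda)$ and $n=\max_i\lambda_i$. Let $\fk$ be a field, let $P=\fk[[t_1,\ldots,t_d]]$ with maximal ideal $\n$, and let $B=P[y]/(y^2)$. We regard $P$-modules as $B$-modules killed by $y$, and write $H^i$ for $H^i_\n$. Let $\Omega^i$ denote the $i$-th syzygy in a minimal $P$-free resolution, with $\Omega^0L=L$. For a finitely generated $P$-module $L$ we have $H^j(\Omega^iL)\cong H^{j-i}(L)$ for all $j<d$.

We first show that it suffices to find a $d$-dimensional generalized Cohen-Macaulay $B$-module $X$ and a parameter ideal $\q\subseteq\n^{\nu-1}$ of $P$ such that
\begin{equation}\label{goal}
\lambda_i(X)\le\lambda_i\ \text{ for all }i<d,\qquad N(\q;X)\ne S(X).
\end{equation}
Given these, consider
$$M=X^{\oplus c}\oplus B\oplus\bigoplus_{i<d}\Omega^i(P/\n^{\lambda_i}).$$
Then $\lambda_i(M)=\lambda_i$ for all $i<d$. The function $L\mapsto s(L/\q L)-\sum_i\binom dis(H^i(L))$ is additive on direct sums, so $N(\q;M)\ne S(M)$ for large $c$. Let $R=B\ltimes M$ be the idealization. As $B$-modules,
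$$R/\q R=B/\q B\oplus M/\q M,\qquad H^i(R)=H^i(B)\oplus H^i(M).$$
In each sum the ideal $M$ kills the second summand, while a generator of the free summand $B$ of $M$ acts injectively on the first. Thus the socle over $R$ is the socle of the second summand over $B$. Since $H^i(B)=0$ for $i<d$, we get $\lambda_i(R)=\lambda_i$ and
$$N(\q R;R)=N(\q;M)\ne S(M)=S(R).$$
It remains to achieve \eqref{goal}. There are three cases.

\medskip\noindent
{\it Case 1: $n=1$.} Here $\nu=2$, and we take $\q=\n$. If $\lambda_0=1$, let $X=B/y\n B$. Then $H^0(X)\cong\fk$ and $X/H^0(X)\cong P$, so $S(X)=2$. On the other hand $X/\q X=\fk[y]/(y^2)$ has a one-dimensional socle. If $\lambda_i=1$ for some $i\ge1$, let $X=\Omega^i\fk$. Then
$$N(\q;X)=\binom di<\binom di+s(H^d(X))=S(X).$$

In the remaining cases, when $d\ge2$, we shall find a $P$-module $X$ with $\lambda_i(X)\le\lambda_i$ for all $i<d$ and $S(X/xX)<S(X)$, where $x=t_1^{\nu-1}$. This is enough: for large $b$, Theorem \ref{A} applied to $X/xX$ shows that $\q=(x,t_2^b,\ldots,t_d^b)$ satisfies $N(\q;X)=S(X/xX)$.

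\medskip\noindent
{\it Case 2: $n\ge2$ and $\nu=n$.} Choose $i$ with $\lambda_i=n$. Then $\varepsilon_i=0$, so $i\le d-2$. Let $L=P/\n^n$, $X=\Omega^iL\oplus P$ and $x=t_1^{n-1}$. The non-zero local cohomology modules of $X/xX$ are $0:_Lx$ in degree $i-1$ (if $i\ge1$), $L/xL$ in degree $i$, and $0:_{H^d(X)}x$ in degree $d-1$. The first and the last have the same socles as $L$ and $H^d(X)$.

In $L/xL$, no monomial of degree less than $n-1$ is killed by $t_2$. So the socle of $L/xL$ is spanned by the monomials of degree $n-1$ other than $x$, and $s(L/xL)=s(L)-1$. Therefore $S(X/xX)=S(X)-\binom{d-1}{i}$.

\medskip\noindent
{\it Case 3: $n\ge2$ and $\nu=n+1$.} Choose $i$ with $\lambda_i=n$ and $\varepsilon_i=1$, and let $x=t_1^n$. If $d=1$, take $X=B/xyB$ and $\q=(x)$. Then $H^0(X)\cong P/(x)$ and $S(X)=2$, whereas $X/xX=B/xB$ is a Gorenstein ring.

Now let $d\ge2$ and $L=P/(t_1^n,t_2,\ldots,t_d)$. Let $Z$ be the kernel of the map $P^d\to\n$, $e_a\mapsto t_a$. It is generated by the elements $z_{ab}=t_be_a-t_ae_b$ for $a<b$, with defining relations
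$$t_cz_{ab}-t_bz_{ac}+t_az_{bc}=0\qquad(a<b<c).$$
Since $t_cL=0$ for $c\ge3$, there is a surjection $Z\to L$ sending $z_{12}$ to $1$ and the other generators to $0$. Let $Z'$ be its kernel and put $X_0=P^d/Z'$, so that
$$0\to L\to X_0\to\n\to0$$
is exact. Below degree $d$, the only non-zero local cohomology modules of $X_0$ are $H^0(X_0)=L$ and $H^1(X_0)\cong\fk$. Set $X=\Omega^iX_0$. It has dimension $d$, and its only non-zero local cohomology modules below degree $d$ are $H^i(X)\cong L$ and, if $i+1<d$, $H^{i+1}(X)\cong\fk$. As $\varepsilon_i=1$, we have $\lambda_j(X)\le\lambda_j$ for all $j<d$. The element $x$ kills these modules, so it suffices to prove that \eqref{ineq} is strict for $X$ at the index $i$.

By \eqref{seq}, $L$ is a submodule of both $H^0(X_0/xX_0)$ and $H^i(X/xX)$. Let $w$ be the class of $t_1^{n-1}e_1$ in $X_0/xX_0$. Then $t_1w=0$, and for $a\ge2$ we have
$$t_at_1^{n-1}e_1=xe_a+t_1^{n-1}z_{1a}.$$
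Thus $\n w\subseteq L$, and $t_2w$ is the non-zero element $t_1^{n-1}$ of $L$.

The syzygy sequences define a morphism $X_0\to X[i]$ in the derived category, which induces the isomorphism $H^0(X_0)\cong H^i(X)$. Applying $H^1(x;C(-))$ and Lemma \ref{ident}, we obtain a map
$$H^0(X_0/xX_0)\to H^i(X/xX)$$
which restricts to an isomorphism between the two copies of $L$. The image $w'$ of $w$ satisfies $\n w'\subseteq L$ and $t_2w'\ne0$. Since $t_2L=0$, no element of $w'+L$ is killed by $t_2$. So $w'$ defines a socle element of $H^i(X/xX)/L\subseteq H^{i+1}(X)$ which does not lift to the socle of $H^i(X/xX)$. Hence \eqref{ineq} is strict, and the proof is complete.
\end{proof}

The passage from Theorem \ref{A} to Theorem \ref{C} follows the method of \cite{GSa} and \cite{CT}. We give the details in order to check that it needs no further increase of the exponent. We use the following known facts about a standard parameter ideal $\q=(x_1,\ldots,x_d)$ of $R$, where $W=H^0_\m(R)$. The ideal $\q$ is standard on $R/W$, one has $\q\cap W=0$ and $0:_Rx_1=W$, and $x_1,\ldots,x_d$ is a $d$-sequence \cite{T}. In particular $(x_1)\cap\q^2=x_1\q$ \cite{H}. We also use the inequality
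\begin{equation}\label{mult}
e(R/(y_1,\ldots,y_j))\ge2^je(R)
\end{equation}
for any part $y_1,\ldots,y_j$ of a system of parameters contained in $\m^2$ \cite[Theorem 14.9]{M}.

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{A}, it suffices to prove the following assertion: if $d\ge2$ or $e(R)>1$, and $\q\subseteq\m^2$ is a standard parameter ideal with $N(\q;R)=S(R)$, then $I^2=\q I$. Note that $I\subseteq\m$, because $\q\ne\m$.

We first show that $\m I=\m\q$ (compare \cite[Proposition 2.3]{GSa}). Otherwise $ta\in\q\setminus\m\q$ for some $t\in\m$ and $a\in I$, and we can write $\q=(ta,y_2,\ldots,y_d)$. Put $R'=R/(y_2,\ldots,y_d)$ and $V=R'/H^0_\m(R')$. Then $V$ is a one-dimensional Cohen-Macaulay ring, $a$ is $V$-regular, and $a\m V\subseteq taV$. Hence $\m V=tV$, and so $e(R')=e(V)=1$. This contradicts \eqref{mult}, since $2^{d-1}e(R)>1$.

Next, the exact sequence $0\to W\to R/\q\to R/(\q+W)\to0$ gives
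$$S(R)=N(\q;R)\le s(W)+N(\q;R/W)\le s(W)+S(R/W)=S(R).$$
So $\Soc(R/\q)$ maps onto $\Soc(R/(\q+W))$, which means that
$$(\q+W):_R\m=I+W.$$
Suppose that $b\in R$ and $x_1b\in I^2$. Since $\m I^2=\m\q^2$, we have $x_1b\m\subseteq(x_1)\cap\q^2=x_1\q$. Thus $b\m\subseteq\q+W$, so $b\in I+W$ and $x_1b\in x_1I$. This proves that $(x_1)\cap I^2=x_1I$.

It is therefore enough to show that $I^2\subseteq\q I+(x_1)$, and we argue by induction on $d$. If $d=1$, then $I^2\subseteq\m I\subseteq(x_1)$. If $d\ge2$, the ideal $\q/(x_1)$ is standard in $R_1=R/(x_1)$, and $e(R_1)>1$ by \eqref{mult}. Moreover
$$S(R)=N(\q R_1;R_1)\le S(R_1)\le S(R).$$
So the inductive hypothesis applies to $R_1$, and it gives the desired inclusion.
\end{proof}

Marley, Rogers and Sakurai \cite{MRS} proved that a local ring is Gorenstein if a sufficiently high power of $\m$ contains an irreducible parameter ideal. Shultis and Thompson \cite{ST} bounded this power by means of special systems of parameters. For generalized Cohen-Macaulay rings we obtain a bound in terms of Loewy lengths alone.

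\begin{cor}
A generalized Cohen-Macaulay local ring $R$ of positive dimension is Gorenstein if and only if $\m^{\nu(R)}$ contains an irreducible parameter ideal.
\end{cor}
\begin{proof}
By Theorem \ref{A}, such an ideal exists exactly when $S(R)=1$. This means that $H^i_\m(R)=0$ for $i<d$ and $s(H^d_\m(R))=1$.
\end{proof}

\section{Examples}

The first example shows that the exponent $n+1$ in Theorem \ref{C} is optimal.

\begin{exa}\label{exI}
Let $n,d\ge1$, and let $\fk$ be a field of characteristic different from $2$. Let $P=\fk[X_j,Y_j,Z_j\mid1\le j\le d]$, with homogeneous maximal ideal $\n$, and let $\fb$ be generated by all the products $X_iY_j$, $Y_iZ_j$, $Z_iX_j$. Put
$$x_j=X_j^n+Y_j^n+Z_j^n,\qquad a=Y_1^n-Z_1^n,$$
and let $R$ be the localization at $\n$ of
$$P\big/\big(\n^n\fb+(X_ja,\ Y_j(x_1-a),\ Z_j(x_1+a)\mid1\le j\le d)\big).$$
All the relations lie in $\fb$, and $P/\fb$ is a subring of colength $2$ in a product of three polynomial rings in $d$ variables. Hence $\dim R=d$, $e(R)=3$ and $H^0_\m(R)=\fb R$. The only other non-zero local cohomology module below degree $d$ is $H^1_\m(R)\cong\fk^2$, when $d\ge2$. Thus $\m^nH^i_\m(R)=0$ for all $i<d$. The ideal $\q=(x_1,\ldots,x_d)\subseteq\m^n$ is a parameter ideal, and $a\in I=\q:_R\m$. We claim that $a^2\notin\q I$.

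Setting the variables with $j\ge2$ equal to zero maps $R$ onto the ring constructed for $d=1$, and maps $\q$ and $I$ into the corresponding ideals. So we may assume that $d=1$ and drop the indices. Suppose that $a^2=xc$ with $c\in I$. All the ideals involved are homogeneous, so we may take $c$ to be a form of degree $n$. Since $x$ is regular on $P/\fb$, we have $c\equiv Y^n+Z^n$ modulo $\fb$. The condition $Xc\in xR$ gives an identity in $P$ of degree $n+1$,
$$Xc=lx+\gamma_1X(Y^n-Z^n)+\gamma_2Y(X^n+2Z^n)+\gamma_3Z(X^n+2Y^n),$$
where $l$ is a linear form and $\gamma_1,\gamma_2,\gamma_3\in\fk$. Reduction modulo $\fb$ shows that $l=0$. If $n=1$, then $Z(X+2Y)=Y(X+2Z)-X(Y-Z)$, so in that case we may assume $\gamma_3=0$. Putting $X=0$ now gives $\gamma_2=\gamma_3=0$ for every $n$. Therefore $c=\gamma_1(Y^n-Z^n)$, which contradicts $c\equiv Y^n+Z^n$.
\end{exa}

The second example shows that Theorem \ref{A} cannot be obtained by lowering the exponent in the splitting theorem of \cite{CQ}.

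\begin{exa}\label{exsplit}
Let $R=\fk[[u,v]]$ and $n\ge1$. Define $\alpha:R^{n+1}\to R^n$ on bases $e_0,\ldots,e_n$ and $f_0,\ldots,f_{n-1}$ by $\alpha(e_j)=vf_j-uf_{j-1}$, where $f_{-1}=f_n=0$. Its kernel is generated by $z=\sum_ju^{n-j}v^je_j$. Its cokernel $E$ is killed by the ideal of maximal minors, which is $\m^n$. The two-dimensional module $M=R^{n+1}/\m^nz$ has $H^0_\m(M)\cong R/\m^n$ and $H^1_\m(M)\cong E$. For $0\ne x\in\m^n$, we claim that the exact sequence
$$0\to H^0_\m(M)\to H^0_\m(M/xM)\to E\to0$$
splits only if $x\in\m^{2n}$.

A section sends the class of $f_j$ to the class of some $w_j\in R^{n+1}$ with $\alpha(w_j)=xf_j$. Put $w_{-1}=w_n=0$. The relations of $E$ give $vw_j-uw_{j-1}\in xR^{n+1}+\m^nz$. Applying $\alpha$ and using $x\in\m^n$, we find that
$$vw_j-uw_{j-1}=xe_j+c_jz\quad\text{with }c_j\in\m^n\qquad(0\le j\le n).$$
Multiply by $u^{n-j}v^j$ and sum over $j$. The left-hand sides cancel, and we obtain $x=-\sum_ju^{n-j}v^jc_j\in\m^{2n}$.
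\end{exa}

Finally, one might hope to replace $\m^{n+1}$ in Theorem \ref{A} by $\m\fa$, where $\fa$ is the annihilator of $\bigoplus_{i<d}H^i_\m(M)$. This is not possible.

\begin{exa}
Let $R=\fk[[u,v]]$, $\fa=(u^2,v^2)$, $z=(v^2,-u^2)\in R^2$ and $M=R^2/\fa z$. The exact sequence $0\to R/\fa\to M\to\fa\to0$ shows that $H^0_\m(M)\cong H^1_\m(M)\cong R/\fa$ and $H^2_\m(M)\cong H^2_\m(R)$. So $S(M)=4$. The parameter ideal $\q=(u^2v,u^3-v^3)$ lies in $\m^3=\m\fa$. It contains $u^2v^2$ and $v^4$, and $u^4$ generates the socle of the Gorenstein ring $R/\q$. Hence
$$M/\q M\cong R/\q\oplus R/(\q:_R\m),$$
and $N(\q;M)=1+2=3\ne S(M)$.
\end{exa}

\end{document}
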